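# Continuous symmetry breaking in the edge-triangle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the typical large graph with edge density $e\ge 1/2$ and triangle density $t<e^3$, for all $(e,t)$ near the triple point $(1/2,1/8)$. The entropy maximizing graphon is unique and has two blocks. The blocks are equal on one side of an explicit curve and unequal on the other, where their difference grows like the square root of the distance to the curve. Across the curve the entropy is once but not twice differentiable. This proves, near the triple point, the symmetry breaking transition predicted by Radin, Ren and Sadun.

## 1. Introduction

Large graphs subject to a few density constraints organize themselves into phases, much as matter does at fixed mass and energy density. The basic example is the edge-triangle model of Radin and Sadun [14], which gives equal weight to all graphs with edge density close to $e$ and triangle density close to $t$. By the large deviation principle of Chatterjee and Varadhan [1], its typical graphs are described by the solutions of an entropy maximization problem over graphons. Simulations suggest a detailed phase diagram [8, 12], but the problem is infinite dimensional and not convex, and little of that diagram has been proved.

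One transition has received particular attention. Write

$$t=e^3-\sigma^3,\qquad \sigma>0,\tag{1.1}$$

so that $\sigma$ measures the shortage of triangles relative to an Erdős–Rényi graph. The simplest way to produce this shortage is to split the vertices into two equal classes, with edge probability $e-\sigma$ inside the classes and $e+\sigma$ between them. Radin, Ren and Sadun [12, 13] predicted that for $e>1/2$ this symmetric state gives way continuously, along a curve issuing from $(1/2,1/8)$, to a state with two unequal classes. They regard this as an analogue of the transition between a crystal and a fluid.

Their analysis assumes that the optimal graphons have two blocks, and they point out that the transition had no proof. Neeman, Radin and Sadun [10, 11] later showed that each of the two phases exists. It remained open whether the two phases meet, where they meet, and whether the change is continuous.

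In this article we answer these questions in a neighborhood of $(1/2,1/8)$. Our contributions are the following.

First, we show that every entropy maximizer in this neighborhood, with $e\ge1/2$ and $t<e^3$, has exactly two blocks. No relation between the small quantities $\sigma$ and $e-1/2$ is assumed. This uniformity is essential, because the transition takes place where they are comparable.

Second, we solve the remaining finite dimensional problem. The maximizer is unique, and it is symmetric exactly when $\sigma\ge\sigma_c(e)$, where $\sigma_c(e)\sim 2e-1$ solves an explicit equation. We obtain the square root law for the block sizes and the jump in the second derivative of the entropy. In particular, no third phase lies between the two known ones. To our knowledge, this is the first proof of a continuous symmetry breaking transition in the model.

The main tool is an identity that holds for every pair of vertices of a maximizer and contains no Lagrange multipliers. We show that it cannot hold among three distinct types of vertices. The argument does not compare the maximizer with a nondegenerate candidate, so it remains valid at the transition, where the Hessian of the entropy is singular.

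Section 2 gives definitions and earlier results. Section 3 states the two-block theorem and Section 4 describes the transition. Section 5 illustrates the result and Section 6 discusses its scope. The proofs are collected in Section 7.

## 2. Background

### 2.1. Graph limits and constrained entropy

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We identify graphons at cut distance zero, and uniqueness is always meant in this sense; see [9]. The edge density, triangle density and entropy of $W$ are

$$e(W)=\iint W,\qquad t(W)=\iiint W(x,y)W(y,z)W(z,x),\qquad S(W)=\iint H(W),$$

where $H(p)=-p\log p-(1-p)\log(1-p)$. For feasible $(e,t)$, let

$$B(e,t)=\max\{S(W): e(W)=e,\ t(W)=t\}.\tag{2.1}$$

The maximum is attained, since the space of graphons is compact, the densities are continuous and $S$ is upper semicontinuous [1, 9]. We call a solution of (2.1) a *maximizer*. If it is unique, all but an exponentially small fraction of the large graphs with these densities are close to it [14].

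### 2.2. Bipodal phases below the Erdős–Rényi curve

A graphon is *bipodal* if $[0,1]$ splits into two blocks, of sizes $c\le1/2$ and $1-c$, such that it equals $p_{11}$ inside the first block, $p_{22}$ inside the second and $p_{12}$ between them. The *symmetric bipodal* graphon with densities (1.1) has

$$c=\tfrac12,\qquad p_{11}=p_{22}=e-\sigma,\qquad p_{12}=e+\sigma.\tag{2.2}$$

Radin and Sadun [15] proved that (2.2) is the unique maximizer on the segment $\{1/2\}\times(0,1/8)$. Theorem 1 of [11] extends this to an open set containing that segment. Theorem 1 of [10] treats each fixed $e\in(1/2,1)$ and all $\sigma$ small enough in terms of $e$. There the maximizer is unique and bipodal, with one very small block: $c\sim\sigma/(2e-1)$.

These results concern the two extreme regimes $2e-1\ll\sigma$ and $\sigma\ll2e-1$. We work in the whole corner

$$\mathcal N_\rho=\{(e,t):\ \tfrac12\le e<\tfrac12+\rho,\ \ 0<\sigma<\rho\},$$

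and use $\eta=(2e-1)+2\sigma$ as a measure of the distance to the triple point.

## 3. Variational analysis

Our first result removes the assumption made in [13].

**Theorem 3.1.** *There is $\rho>0$ such that, for every $(e,t)\in\mathcal N_\rho$, every maximizer is bipodal.*

The idea of the proof is as follows. Moving mass from one type of vertex to another cannot improve a maximizer; this is the principle that all vertices have the same "worth" in [16]. Combined with the Euler–Lagrange equation, it says that the trapezoid rule for $H'$ is exact on average between any two rows of the graphon. The error of that rule is governed by $H'''$, which is strictly monotone. For three ordered rows with nearly parallel differences, the average errors for the first pair and for the second pair cannot both vanish. This use of the sign of a fourth derivative is reminiscent of the GHS inequality for ferromagnets [5].

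To apply it we need uniform pointwise control of the rows. We begin, as in [10, 11], with a spectral decomposition and with the concavity of $H(p)$ as a function of $(p-1/2)^2$. The resulting $L^2$ bounds are then upgraded by studying differences of rows.

## 4. Finite dimensional analysis

### 4.1. The transition

Write $x_+=\max(x,0)$.

**Theorem 4.1.** *There are $\rho>0$, an analytic function*

$$\sigma_c(e)=2e-1+O\big((2e-1)^2\big),$$

*and positive functions $A_1,A_2$ of $(e,\sigma)$, analytic near $(1/2,0)$ and equal to $1$ at that point, such that the following holds. For every $(e,t)\in\mathcal N_\rho$ the maximizer is unique and bipodal, and its four parameters depend continuously on $(e,t)$. Moreover:*

1. *If $\sigma\ge\sigma_c(e)$, the maximizer is the symmetric graphon (2.2).*

2. *If $\sigma<\sigma_c(e)$, its parameters are analytic in $(e,t)$, and*

$$(1-2c)^2=\frac{A_1(\sigma_c-\sigma)}{A_1(\sigma_c-\sigma)+4\sigma}.\tag{4.1}$$

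*Up to factors $1+O(\eta^2)$, the differences $e-p_{11}$, $p_{12}-e$ and $e-p_{22}$ equal $\sigma\frac{1-c}{c}$, $\sigma$ and $\sigma\frac{c}{1-c}$, respectively.*

3. *Throughout $\mathcal N_\rho$,*

$$B(e,t)=\frac{H(e-\sigma)+H(e+\sigma)}2+\frac43A_2\,\sigma^2(\sigma_c-\sigma)_+^2.\tag{4.2}$$

For fixed $e>1/2$, formula (4.1) shows that $1-2c$ vanishes like a positive multiple of $\sqrt{\sigma_c-\sigma}$. By (4.2), $B$ is continuously differentiable, while $\partial^2B/\partial t^2$ jumps by $8A_2/(27\sigma_c^2)$ across the curve. The transition is therefore exactly of second order.

### 4.2. The transition curve

The curve coincides with the locus, computed in [12, 13], where the symmetric graphon loses local stability among bipodal graphons. Thus no discontinuous transition occurs before that instability is reached.

**Proposition 4.2.** *Let $(e,t)\in\mathcal N_\rho$, and put $a=e-\sigma$, $b=e+\sigma$ and $\Lambda=\log\frac{b(1-a)}{a(1-b)}$. Then $\sigma=\sigma_c(e)$ if and only if*

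$$e^2\Lambda^2=\Big(a\Lambda+\frac{2\sigma^2}{a(1-a)}\Big)\log\frac{1-a}{1-b}.\tag{4.3}$$

Together with [11], Theorem 4.1 describes almost the whole range $t<e^3$ when $e$ is slightly larger than $1/2$.

**Corollary 4.3.** *For each $t_0\in(0,1/8)$ there is $e_0>1/2$ such that, for $1/2<e<e_0$ and $t_0\le t<e^3$, the maximizer is unique and bipodal. It is symmetric if and only if $t\le e^3-\sigma_c(e)^3$. This value of $t$ is the only singularity of $B(e,\cdot)$ in that range.*

### 4.3. Convergence of conditioned random graphs

The transition can be observed in the uniform random graph $G(n,M)$ with $n$ vertices and $M$ edges. For a graph, $t(\cdot)$ denotes $6/n^3$ times the number of triangles.

**Corollary 4.4.** *Let $(e,t)\in\mathcal N_\rho$ and $M_n/\binom n2\to e$. Conditioned on having triangle density at most $t$, the graph $G(n,M_n)$ converges in probability, in cut distance, to the graphon of Theorem 4.1.*

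## 5. An illustration

Let $e\downarrow1/2$ with $x=\sigma/\sigma_c(e)$ fixed. By Theorem 4.1,

$$c\to\frac12\Big(1-\sqrt{\frac{(1-x)_+}{1+3x}}\Big).$$

The table gives some limiting values, rounded to three decimals.

| $x$ | $c$ | $(e-p_{11})/\sigma_c$ | $(e-p_{22})/\sigma_c$ |
|---|---|---|---|
| $1$ | $0.5$ | $1$ | $1$ |
| $3/4$ | $0.361$ | $1.326$ | $0.424$ |
| $1/2$ | $0.276$ | $1.309$ | $0.191$ |
| $1/4$ | $0.173$ | $1.198$ | $0.052$ |
| $\to0$ | $0$ | $1$ | $0$ |

As $x\to0$ we recover the small block of [10], with $c\approx\sigma/(2e-1)$ and $p_{11}\approx1-e$. As triangles are removed, this block grows until it holds half of the vertices, and it then stays at that size.

## 6. Further discussions

Our results cover the arc of the transition curve near $(1/2,1/8)$, and we have not computed an explicit value of $\rho$. The numerical work in [13] indicates that the transition remains continuous farther along the curve. We do not prove that here.

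The identities of Lemma 7.2 below hold at any densities where the two constraints are nondegenerate. The obstacle to a global result lies in Lemma 7.4, which uses the fact that $W$ is close to $1/2$.

The hypothesis $e\ge1/2$ enters through the trial graphon in Lemma 7.1. Some restriction on $e$ is necessary. For $e<(3-\sqrt3)/6$ and small $\sigma$, a graphon with three blocks has more entropy than the symmetric one [11]; see also [4]. Continuity of the transition is not automatic either: in the lower tail problem for sparse $G(n,p)$, the transition away from the constant graphon is of first order [2].

## 7. Proofs

Put $\delta=2e-1\ge0$ and $\tau=2\sigma>0$, so that $\eta=\delta+\tau$. Throughout, $\eta$ is smaller than a suitable absolute constant. The constants $C$ and those implied by $O(\cdot)$ are absolute.

We identify kernels with integral operators and write $\|\cdot\|$ for $L^2$ norms. The row $K(x,\cdot)$ of a kernel $K$ is denoted $K_x$, and $K^{(2)}$ is the kernel of the operator square. Other powers are pointwise, except under a trace. We write $f\otimes f$ for $f(x)f(y)$ and $f\oplus f$ for $f(x)+f(y)$.

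Let $W$ be a maximizer, and set

$$K=2W,\qquad u=K-1,\qquad \Delta=u-\delta,\qquad d(x)=\int\Delta(x,y)\,dy.$$

Then $u$ minimizes the *cost* $\iint h(u)$, where

$$h(v)=\log2-H\Big(\frac{1+v}2\Big)=\sum_{j\ge1}\frac{v^{2j}}{2j(2j-1)},\qquad h''(v)=\frac1{1-v^2}.$$

Expanding $\operatorname{tr}K^3=8t$ shows that the constraints are

$$\iint\Delta=0,\qquad -\operatorname{tr}\Delta^3=\tau^3+3(1+\delta)\|d\|^2.\tag{7.1}$$

Let $-\lambda<0$ be the least eigenvalue of $\Delta$, with unit eigenfunction $\phi$, and write

$$\Delta=-\lambda\,\phi\otimes\phi+R.$$

We choose the version of $\phi$ for which $\langle\Delta_x,\phi\rangle=-\lambda\phi(x)$ at every $x$. Then $\phi$ is bounded and every row of $R$ is orthogonal to $\phi$.

### A priori estimates

**Lemma 7.1.** *We have*

$$\tau^2\le\|\Delta\|^2\le\tau^2+C\eta\tau^3,\qquad \iint\Delta^2(\Delta+2\delta)^2\le C\eta\tau^3,\tag{7.2}$$

$$|\lambda-\tau|\le C\eta\tau^2,\qquad \|R\|^2\le C\eta\tau^3,\qquad \|d\|^2\le C\eta\tau^4.\tag{7.3}$$

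*Moreover, for an absolute constant $\theta>0$,*

$$\int_{\{\phi^2\ge\theta\eta/\tau\}}\phi^2\ge\theta.\tag{7.4}$$

*Proof.* Write $h(v)=\tilde h(v^2)$, so that $\tilde h''\ge1/6$. Put $k=2\tilde h'(\delta^2)$, which satisfies $1\le k\le1+C\eta^2$. Define

$$V(v)=h(\delta+v)-h(\delta)-h'(\delta)v-\tfrac k2v^2.$$

This is the excess of $\tilde h$ at $(\delta+v)^2$ over its tangent line at $\delta^2$. Hence

$$V(v)\ge\tfrac1{12}v^2(v+2\delta)^2,$$

a quantitative form of the Kearns–Saul inequality [6]. Also $V(v)\le Cv^2(v+2\delta)^2$ when $|\delta+v|\le1/2$. The cost equals

$$h(\delta)+\tfrac k2\|\Delta\|^2+\iint V(\Delta).$$

We compare with a trial kernel. Let $r=\max(1,2\delta/\tau)$. Let $\phi_0$ equal $\sqrt r$ on a set of measure $1/(1+r)$ and $-1/\sqrt r$ elsewhere. Then $\Delta_0=-\tau\phi_0\otimes\phi_0$ satisfies (7.1), has norm $\tau$, and takes the values $-\tau r$, $\tau$ and $-\tau/r$.

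If $r=1$, then $\iint V(\Delta_0)\le C\tau^4$. If $r>1$, the first value is $-2\delta$, where $V$ vanishes. The second is taken on a set of measure at most $\tau/\delta$ and contributes at most $C\delta\tau^3$. The third contributes at most $C\tau^4$. In both cases, minimality gives

$$\tfrac k2\big(\|\Delta\|^2-\tau^2\big)+\iint V(\Delta)\le C\eta\tau^3.$$

By (7.1),

$$\|\Delta\|^3\ge\lambda\|\Delta\|^2\ge-\operatorname{tr}\Delta^3\ge\tau^3+3\|d\|^2.$$

These two displays and $\|R\|^2=\|\Delta\|^2-\lambda^2$ give (7.2) and (7.3).

For (7.4), fix a large absolute constant $M$. If $\delta\le M\tau$, it suffices to note that $\int_{\{\phi^2\ge1/2\}}\phi^2\ge1/2$. Suppose that $\delta>M\tau$. By (7.2),

$$\iint_{\{|\Delta|<\delta\}}\Delta^2\le \frac{C\eta\tau^3}{\delta^2}\le\frac{\tau^2}2.$$

Let $Y=\{\lambda\phi^2\ge\delta/2\}$. On $Y^c\times Y^c$, the inequality $|\Delta|\ge\delta$ forces $|\Delta|\le2|R|$. Elsewhere we use $\Delta^2\le2\lambda^2(\phi\otimes\phi)^2+2R^2$. Therefore

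$$\frac{\tau^2}2\le\iint_{\{|\Delta|\ge\delta\}}\Delta^2\le4\lambda^2\int_Y\phi^2+4\|R\|^2,$$

and so $\int_Y\phi^2\ge1/10$. Finally, $\phi^2\ge\eta/(5\tau)$ on $Y$. ∎

Let $G=\{|u|>1/2\}$. Since $\Delta^{(2)}=-\lambda\Delta+\lambda R+R^{(2)}$, Lemma 7.1 gives

$$|G|\le C\eta\tau^3,\qquad K^{(2)}=(1+\delta)^2-\lambda\Delta+Q,\qquad \|Q\|\le C\sqrt\eta\,\tau^2,\tag{7.5}$$

where $Q=\lambda R+R^{(2)}+(1+\delta)\,d\oplus d$.

### Optimality conditions

For $p,q\in(-1,1)$ define the symmetric functions

$$J(p,q)=\int_0^1h''(p+r(q-p))\,dr,\qquad \Theta(p,q)=\int_0^1r(1-r)\,h'''(p+r(q-p))\,dr.$$

Then $h'(q)-h'(p)=(q-p)J(p,q)$, and the error formula for the trapezoid rule reads

$$2h(q)-2h(p)-(q-p)\big(h'(p)+h'(q)\big)=-(q-p)^3\,\Theta(p,q).$$

Equation (7.6) below is the usual Euler–Lagrange equation [7, 11]. We include its derivation because we need the same multipliers for variations of the vertex measure.

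**Lemma 7.2.** *There are real numbers $\alpha,\beta$ and a set $X\subset[0,1]$ of full measure such that, for all $x,x'\in X$, we have $|u_x|<1$ almost everywhere and*

$$h'(u_x)=\alpha-\beta K^{(2)}_x\quad\text{almost everywhere},\tag{7.6}$$

$$\int(u_{x'}-u_x)^3\,\Theta(u_x,u_{x'})=0.\tag{7.7}$$

*Proof.* First, $K^{(2)}$ is not almost everywhere constant on $G^c$. Otherwise (7.5) would give $\Delta=c_1+Q/\lambda$ on $G^c$ for a constant with $|c_1|\le3$. This would imply $\|\Delta-c_1\|^2\le C\eta\tau^2$, which is impossible because $\Delta$ has mean zero and norm at least $\tau$.

Put $\xi_1=1_{G^c}$ and $\xi_2=K^{(2)}1_{G^c}$. The Jacobian of $(\iint u,\frac13\operatorname{tr}K^3)$ in these two directions is the Gram matrix of $\xi_1,\xi_2$, so it is invertible. Choose $\alpha,\beta$ so that

$$\mathcal L=\iint h(u)-\alpha\iint u+\frac\beta3\operatorname{tr}K^3$$

is stationary in both directions.

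We use deformations of two kinds. In the first, $u$ becomes $u+r\xi$ with $\xi$ bounded and symmetric. In the second, Lebesgue measure becomes $(1+rf(x))\,dx$ with $f$ bounded and of mean zero; a change of variables turns the result back into a graphon on $[0,1]$. In either case, the implicit function theorem restores both constraints by adding $r_1\xi_1+r_2\xi_2$, where the $r_i=O(r)$ are smooth in $r$.

Take $\xi=-u\,1_{\{|u|=1\}}$ and $r>0$. The cost changes by

$$-\tfrac12\,\big|\{|u|=1\}\big|\;r\log(1/r)+O(r),$$

so $|u|<1$ almost everywhere.

If $\xi$ is supported where $|u|$ is bounded away from $1$, the cost is smooth and $r$ may have either sign. Hence $\mathcal L$ is stationary in the direction $\xi$, which gives (7.6) for almost every $x$. For the same reason $\mathcal L$ is stationary under deformations of the second kind. Thus

$$\omega(x)=2\int\big(h(u_x)-\alpha u_x\big)+\beta\langle K_x,KK_x\rangle$$

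is constant on a set of full measure.

Let $X$ be the set where both conclusions hold. For $x,x'\in X$ put $w=u_{x'}-u_x$. By (7.6),

$$\beta\langle K_{x'},KK_{x'}\rangle-\beta\langle K_x,KK_x\rangle=\beta\langle w,K^{(2)}_x+K^{(2)}_{x'}\rangle=\langle w,\,2\alpha-h'(u_x)-h'(u_{x'})\rangle.$$

Substituting this into $\omega(x')-\omega(x)=0$ and using the trapezoid formula gives (7.7). ∎

**Lemma 7.3.** *The number $\kappa=\beta\lambda$ satisfies $|\kappa-1|\le C\eta^{3/2}$.*

*Proof.* Integrate (7.6) against $\Delta$ and use (7.1). This gives

$$\iint\Delta\big(h'(u)-h'(\delta)\big)=\beta\big(\tau^3+(1+\delta)\|d\|^2\big)=\kappa\tau^2\big(1+O(\eta^2)\big).\tag{7.8}$$

Since $h''\ge1$, the left side is at least $\tau^2$. Hence $\kappa\ge1-C\eta^2$.

The left side of (7.8) also equals $k\|\Delta\|^2+\iint\Delta V'(\Delta)$, where

$$V'(\Delta)=2u\big(\tilde h'(u^2)-\tilde h'(\delta^2)\big).$$

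On $G^c$ we use $|u|\le|\Delta+2\delta|+\delta$ to get

$$|\Delta V'(\Delta)|\le C\Delta^2|u|\,|\Delta+2\delta|\le C\Delta^2\big((\Delta+2\delta)^2+\delta^2\big).$$

By (7.2), the set $G^c$ contributes at most $C\eta^2\tau^2$.

To treat $G$, write (7.6) as $h'(u)=\alpha_1+\kappa\Delta-\beta Q$ for a constant $\alpha_1$. Here $\|\beta Q\|\le C\kappa\sqrt\eta\,\tau$. Averaging over $G^c$, where $|h'(u)|\le1$, shows that $|\alpha_1|\le C\kappa$. By the Cauchy–Schwarz inequality,

$$\iint_G|\Delta V'(\Delta)|\le C\iint_G\big(1+|h'(u)|\big)\le C\kappa|G|+C\|\beta Q\|\,|G|^{1/2}\le C\kappa\eta\tau^{5/2}.$$

Inserting these bounds in (7.8) gives $\kappa\le1+C\eta^2+C\kappa\eta^{3/2}$. ∎

In particular, $1/(2\tau)\le\beta\le2/\tau$ and $\beta\|R\|\le1/2$.

### Differences of rows

**Lemma 7.4.** *For every $x\in X$ we have $\|u_x\|_\infty\le C\sqrt\eta$. For $x,x'\in X$, put*

$$w=u_{x'}-u_x,\qquad s=\langle w,\phi\rangle=\lambda\big(\phi(x)-\phi(x')\big).$$

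*If $s=0$, then $w=0$. If $s\ne0$, then $\psi=w/s$ satisfies*

$$|\psi-\phi|\le C\eta^{3/4}\big(1+|\phi|\big)\quad\text{almost everywhere}.\tag{7.9}$$

*Proof.* Write $w=s\phi+w^\perp$, so that $w^\perp=R_{x'}-R_x$. Subtracting two instances of (7.6) gives

$$J(u_x,u_{x'})\,w=-\beta Kw=\kappa s\phi-\beta Rw^\perp-\beta(1+\delta)\langle w,1\rangle.\tag{7.10}$$

Since $h''(v)\ge1+v^2$, we have $J(p,q)\ge1+(q-p)^2/12$. Take the inner product of (7.10) with $w$, and use Lemma 7.3 and $\beta\|R\|\le1/2$. The result is

$$\frac1{12}\int w^4+\frac12\|w^\perp\|^2+\beta\langle w,1\rangle^2\le(\kappa-1)s^2\le C\eta^{3/2}s^2.\tag{7.11}$$

Thus $s=0$ implies $w=0$. Assume from now on that $s\ne0$.

At each point, one of $|w|$ and $|w^\perp|$ is at least $|s\phi|/2$. Hence

$$w^4+(w^\perp)^2\ge\tfrac1{16}s^2\phi^2\min(1,s^2\phi^2).$$

Integrating over the set in (7.4) and comparing with (7.11) gives $\min(1,\theta s^2\eta/\tau)\le C\eta^{3/2}$. Therefore $s^2\le C\sqrt\eta\,\tau$. Returning to (7.11), we obtain

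$$\|w\|^2\le C\sqrt\eta\,\tau,\qquad \beta|\langle w,1\rangle|\le C\eta.$$

These bounds hold for every pair of rows, and $\|\Delta\|\le2\tau$. It follows that $\|\Delta_y\|^2\le C\sqrt\eta\,\tau$ for every $y\in X$. As $J\ge1$, the first equality in (7.10) now gives

$$|w(y)|\le2\beta|\langle w,1\rangle|+\beta\|\Delta_y\|\,\|w\|\le C\sqrt\eta$$

for almost every $y$. So changing either argument of $u$ changes its value by at most $C\sqrt\eta$. Since $u$ has mean $\delta$, the first assertion follows.

It remains to prove (7.9). We now have $J=1+O(\eta)$, and (7.11) gives $\|\psi-\phi\|\le C\eta^{3/4}$. Dividing (7.10) by $s$,

$$J\psi=\kappa\phi-\beta R(\psi-\phi)-c_2\tag{7.12}$$

for a constant $c_2$. Taking $L^2$ norms shows that $|c_2|\le C\eta^{3/4}$.

Next, (7.11) applied to $y,y'\in X$ gives $\|R_y-R_{y'}\|\le C\tau|\phi(y)-\phi(y')|$. Averaging over $y'$ yields $\|R_y\|\le C\tau(1+|\phi(y)|)$. Consequently,

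$$\big|\beta R(\psi-\phi)(y)\big|\le\beta\|R_y\|\,\|\psi-\phi\|\le C\eta^{3/4}\big(1+|\phi(y)|\big).$$

Now (7.9) follows from (7.12). ∎

**Proof of Theorem 3.1.** By Lemma 7.4, the row $u_x$ is determined by $\phi(x)$ for $x\in X$. Since $W$ is symmetric and not constant, it suffices to show that $\phi$ takes at most two values on $X$.

Suppose that $\phi(x_1)>\phi(x_2)>\phi(x_3)$ with $x_i\in X$, and write $u_i=u_{x_i}$. For $i<j$ write $u_j-u_i=s_{ij}\psi_{ij}$ as in Lemma 7.4, so that $s_{ij}>0$. Put $J_{ij}=J(u_i,u_j)$, $\Theta_{ij}=\Theta(u_i,u_j)$ and $N=\int\phi^4$. Then $1\le N<\infty$ and $\int(1+|\phi|)^4\le16N$.

On the range of the rows we have $|h'''|\le C\sqrt\eta$ and $h''''=2+O(\eta)$. In the definitions of $J$ and $\Theta$, take $p=u_2$ and compare $q=u_3$ with $q=u_1$. Since $\int_0^1r^2(1-r)\,dr=1/12$, this gives

$$|J_{23}-J_{12}|\le C\sqrt\eta\,s_{13}|\psi_{13}|,\qquad \Theta_{23}-\Theta_{12}=\big(\tfrac16+O(\eta)\big)s_{13}\psi_{13}.\tag{7.13}$$

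Also $|\Theta_{23}|\le C\sqrt\eta$.

The function $\chi=\psi_{23}-\psi_{12}$ is orthogonal to $\phi$. By (7.10),

$$J_{23}\chi+\beta K\chi=(J_{12}-J_{23})\psi_{12}.$$

The inner product of the left side with $\chi$ is at least $(1-\beta\|R\|)\|\chi\|^2\ge\frac12\|\chi\|^2$. By (7.9) and (7.13), it follows that

$$\|\chi\|\le C\sqrt\eta\,s_{13}N^{1/2}.\tag{7.14}$$

Identity (7.7) says that $\int\psi_{12}^3\Theta_{12}=\int\psi_{23}^3\Theta_{23}=0$. Subtracting,

$$0=\int\psi_{12}^3(\Theta_{23}-\Theta_{12})+\int(\psi_{23}^3-\psi_{12}^3)\,\Theta_{23}.$$

By (7.9) and (7.13), the first integral equals $\big(\frac16+O(\eta^{3/4})\big)s_{13}N$. By (7.9) and (7.14), the absolute value of the second is at most

$$C\sqrt\eta\int|\chi|(1+|\phi|)^2\le C\eta\,s_{13}N.$$

For small $\eta$ the sum is positive, a contradiction. ∎

### Coordinates for bipodal graphons

We need coordinates that remain regular both when the blocks are equal and when one of them vanishes.

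For a bipodal graphon with edge density $e$, let $\varphi$ equal $\varphi_1=\sqrt{(1-c)/c}$ on the first block and $\varphi_2=-1/\varphi_1$ on the second. It has mean zero and norm one. Put $m=\varphi_1+\varphi_2\ge0$. Then

$$(1-2c)^2=\frac{m^2}{m^2+4},\qquad \Delta=-\mu\,\varphi\otimes\varphi+g\,\varphi\oplus\varphi\tag{7.15}$$

for some real $\mu$ and $g$. Here $d=g\varphi$ and $\|\Delta\|^2=\mu^2+2g^2$. The constraint (7.1) becomes

$$\mu^3-3(1+\delta-\mu)g^2=\tau^3.$$

The values of $\Delta$ are $v_0=\mu+gm$ between the blocks and $v_i=-\mu\varphi_i^2+2g\varphi_i$ inside block $i$. We substitute

$$z=\tau m^2,\qquad g=\tau^2m\gamma,\qquad \mu=\tau L,\tag{7.16}$$

which turns the constraint into

$$L^3-3(1+\delta-\tau L)z\gamma^2=1.\tag{7.17}$$

This equation has a unique solution $L=L(\delta,\tau,z,\gamma)$ near $1$. It is analytic near the origin of $\mathbb R^4$, and $L=1+O(z\gamma^2)$. Thus every small pair $(z,\gamma)$ with $z\ge0$ defines a graphon with densities $(e,t)$. For $z=0$ this is the graphon (2.2), whatever the value of $\gamma$.

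**Lemma 7.5.** *Every maximizer arises in this way, with $0\le z\le C\sqrt\eta$ and $|\gamma|\le C\sqrt\eta$.*

*Proof.* By (7.3), $|g|\le C\sqrt\eta\,\tau^2$. The constraint then gives $\mu/\tau=1+O(\eta^2)$. Since $2v_0-v_1-v_2=\mu(m^2+4)$, Lemma 7.4 gives $z\le C\sqrt\eta$. If $m\ge1$, the bound on $g$ finishes the proof.

Let $m\le1$, so that $|\varphi|\le2$. Integrating (7.6) against $\varphi(x)$ gives

$$\iint h'(u(x,y))\,\varphi(x)\,dx\,dy=-\beta g(1+\delta-\mu).$$

Replacing $g$ by $0$ changes the left side by $O(|g|)$. At $g=0$ the left side is a smooth function of $(\delta,\mu,m)$. It vanishes at $m=0$ by symmetry, and it vanishes to second order at $\mu=0$ because $\int\varphi=0$. Hence $\beta|g|\le C(|g|+\tau^2m)$. As $\beta\ge1/(2\tau)$, we get $|g|\le C\tau^3m$. ∎

**Lemma 7.6.** *In these coordinates the cost equals $h(\delta)+\tau^2\Psi$, where*

$$\Psi=\Psi_0(\delta,\tau,z)+z\,\Psi_1(\delta,\tau,z,\gamma)$$

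*and $\Psi_0,\Psi_1$ are analytic near the origin. They satisfy $\Psi_1(\delta,\tau,z,0)=0$, $\Psi_1(0,0,0,\gamma)=\gamma^2$, and*

$$\Psi_0=\frac12+\frac{\delta^2}2-\frac{\delta z}3+\frac{(z+\tau)^2}{12}+O\big(|(\delta,\tau,z)|^3\big).\tag{7.18}$$

*Proof.* Direct substitution gives

$$v_0=\tau(L+z\gamma),\qquad v_1+v_2=-Lz-2\tau L+2\tau z\gamma,$$

$$v_1v_2=\tau^2(L^2+2Lz\gamma-4\tau z\gamma^2),\qquad \|\Delta\|^2=\tau^2(L^2+2\tau z\gamma^2).$$

So $P(\zeta)=(\zeta-v_0)(\zeta-v_1)(\zeta-v_2)$ has coefficients analytic in $(\delta,\tau,z,\gamma)$, and it equals $\zeta^3$ at the origin.

The expression $P(\zeta)\iint\Delta/(\zeta-\Delta)$ is a polynomial in $\zeta$. Its behavior at infinity, where we use $\iint\Delta=0$, and its value at $\zeta=0$ identify it as $\|\Delta\|^2\zeta+v_0v_1v_2$. Put $D(\zeta)=h(\delta+\zeta)-h(\delta)-h'(\delta)\zeta$. Cauchy's formula gives

$$\tau^2\Psi=\iint D(\Delta)=\frac1{2\pi i}\oint_{|\zeta|=1/2}D(\zeta)\,\frac{\|\Delta\|^2\zeta+v_0v_1v_2}{\zeta P(\zeta)}\,d\zeta.$$

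The numerator is $\tau^2$ times an analytic function, so $\Psi$ is analytic. At $z=0$ it does not depend on $\gamma$. Taking $\Psi_0=\Psi|_{\gamma=0}$ gives the stated decomposition.

At $\delta=\tau=0$ the integral gives

$$\Psi=\frac{h(Lz)}{z^2}=\frac12+z\gamma^2+O(z^2),$$

so $\Psi_1(0,0,0,\gamma)=\gamma^2$. At $\gamma=0$, the fraction in the integral, divided by $\tau^2$, is

$$\frac{\zeta+\tau}{\zeta(\zeta-\tau)\big(\zeta^2+(z+2\tau)\zeta+\tau^2\big)}=\zeta^{-3}-z\zeta^{-4}+(z+\tau)^2\zeta^{-5}+O\big(|(\tau,z)|^3\big).$$

Hence $\Psi_0=\frac12h''(\delta)-\frac16h'''(\delta)z+\frac1{24}h''''(\delta)(z+\tau)^2+O(|(\tau,z)|^3)$, which gives (7.18). ∎

**Proof of Theorem 4.1.** On a small fixed box about the origin, $\Psi_1$ is strictly convex in $\gamma$. Its minimizer $\gamma_*(\delta,\tau,z)$ is analytic and vanishes at the origin. Since $\Psi_1$ vanishes at $\gamma=0$, its minimum value is $O(\gamma_*^2)$. Therefore

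$$F(\delta,\tau,z)=\Psi\big(\delta,\tau,z,\gamma_*(\delta,\tau,z)\big)$$

is analytic and has the same expansion (7.18) as $\Psi_0$. In particular,

$$\partial_zF=\frac{z+\tau-2\delta}6+O\big(|(\delta,\tau,z)|^2\big).$$

After shrinking the box, $F$ is strictly convex in $z$. Its critical point is an analytic function

$$Z(\delta,\tau)=2\delta-\tau+O(\eta^2).$$

For small $\rho$, Lemma 7.5 places every maximizer in this box, and every point of the box with $z\ge0$ is feasible. For $z>0$ the unique best choice of $\gamma$ is $\gamma_*$, while for $z=0$ the choice does not affect the graphon. So the maximizer is unique and is given by

$$z=Z_+,\qquad \gamma=\gamma_*(\delta,\tau,Z_+).$$

Since $m=\sqrt{Z_+/\tau}$, its parameters are continuous on $\mathcal N_\rho$ and analytic where $Z>0$. It is symmetric exactly where $Z\le0$.

By the implicit function theorem, the zero set of $Z$ is an analytic curve $\sigma=\sigma_c(e)$ with the stated expansion. Dividing by the equation of this curve gives

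$$Z=2A_1(\sigma_c-\sigma),$$

where $A_1$ is analytic and equals $1$ at $(1/2,0)$. This proves part 1. By (7.15), $(1-2c)^2=Z/(Z+4\tau)$ when $Z>0$, which is (4.1).

At the maximizer, $z$ and $\gamma$ are $O(\eta)$. Since $1/|\varphi_i|\le m+1$, we have $|g/(\mu\varphi_i)|\le C(z+\tau)|\gamma|\le C\eta^2$. Hence

$$v_0=\tau\big(1+O(\eta^2)\big),\qquad v_i=-\tau\varphi_i^2\big(1+O(\eta^2)\big)\quad(i=1,2).$$

As $W=e+\Delta/2$, this completes part 2.

Finally, $B(e,t)$ exceeds the entropy of (2.2) by $\tau^2\big(F(\delta,\tau,0)-F(\delta,\tau,Z_+)\big)$. Taylor's formula at $z=Z$ gives

$$F(\delta,\tau,0)-F(\delta,\tau,Z)=Z^2\int_0^1r\,\partial_z^2F(\delta,\tau,rZ)\,dr.$$

The integral is analytic and equals $1/12$ at the origin. Substituting $\tau=2\sigma$ and $Z=2A_1(\sigma_c-\sigma)$ gives (4.2). ∎

**Proof of Proposition 4.2.** Fix $(e,t)$. If we allow $m<0$, then $(m,g)$ are smooth coordinates near (2.2) on the surface of bipodal graphons with densities $(e,t)$. The cost is even in $(m,g)$. By (7.16), its quadratic part $q$ satisfies

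$$q(1,\tau^2\gamma)=\tau^3\,\partial_z\Psi(\delta,\tau,0,\gamma).$$

This is a strictly convex quadratic in $\gamma$, with minimum value $\tau^3\partial_zF(\delta,\tau,0)$. Hence $Z=0$ if and only if $q$ is degenerate.

We compute the same form in the original parameters. The graphon (2.2) is a critical point of $S+\alpha'e(W)-\frac{\beta'}3t(W)$, where

$$\log\frac a{1-a}=\alpha'-\beta'\,\frac{a^2+b^2}2,\qquad \log\frac b{1-b}=\alpha'-\beta'ab.$$

Thus $\beta'=\Lambda/(2\sigma^2)$. The tangent plane of the constraint surface consists of the variations

$$c=\tfrac12+\xi,\qquad p_{11}=a+\nu,\qquad p_{22}=a-\nu,\qquad p_{12}=b.$$

Using $H(p)-pH'(p)=-\log(1-p)$, the quadratic part of the Lagrangian on this plane is

$$-2\xi^2\log\frac{1-a}{1-b}+\frac{\beta'}2(b^2-a^2)\,\xi\nu-\frac14\Big(\frac1{a(1-a)}+\beta'a\Big)\nu^2.$$

This is $-q$ in different coordinates. Since $b^2-a^2=4e\sigma$, its discriminant vanishes exactly when (4.3) holds. ∎

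**Proof of Corollary 4.3.** We may assume that $t_0<1/8-\rho^3/2$. By Theorem 1 of [11], quoted in Section 2.2, the graphon (2.2) is the unique maximizer in a neighborhood of the compact segment $\{1/2\}\times[t_0,\,1/8-\rho^3/2]$. If $e_0$ is close enough to $1/2$, then $\sigma_c(e)<\rho$, and this neighborhood contains all the points in question with $\sigma\ge\rho$. Theorem 4.1 covers the remaining points. ∎

**Proof of Corollary 4.4.** Dembo and Lubetzky [3] proved that $G(n,M_n)$ satisfies a large deviation principle in cut distance, with speed $n^2$. The good rate function equals $\frac12(H(e)-S(W))$ if $e(W)=e$, and is infinite otherwise.

Suppose that $e(W)=e$ and $t(W)<t$. For some $r\in(0,1)$, the graphon $e+r(W-e)$ has triangle density $t$, and by strict concavity it has larger entropy than $W$. So the graphon of Theorem 4.1 is the unique minimizer of the rate function on the closed set $\{t(W)\le t\}$.

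By (4.2), $B$ is continuous, so the infimum on the open set $\{t(W)<t\}$ is the same. By compactness, the infimum on the closed set increases strictly when a neighborhood of the minimizer is removed. The upper and lower large deviation bounds now give the claim. ∎
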